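# A short proof of two-scale compactness and realization for Riesz fractional gradients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douanla recently characterized the two-scale limits of Riesz fractional gradients of functions vanishing outside a bounded open set $\Omega$. We give a short, self-contained proof. Compactness follows by testing $\operatorname{curl}\nabla^su=0$ against one Fourier mode, and realization follows by orthogonal projection. We also give short proofs of his elliptic and parabolic homogenization theorems and remove their hypothesis $|\partial\Omega|=0$.

## 1. Introduction

### 1.1 Setting and main theorem

Let $0<s<1$, let $\Omega\subset\mathbb R^N$ be bounded and open, and let $Y=(0,1)^N$. Functions on $\Omega$ are extended by zero. The symbol $\|\cdot\|$ denotes the $L^2$ norm over $\mathbb R^N$ or $\mathbb R^N\times Y$. Families are indexed by $0<\varepsilon\le1$, and limits are taken as $\varepsilon\to0$.

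The Riesz fractional gradient $\nabla^s$ is the Fourier multiplier with symbol
$$M(\xi)=i\xi|\xi|^{s-1},\qquad M(0)=0.$$
Let $V=H^s_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^s(\mathbb R^N)$. Its elements vanish a.e. on $\Omega^c$.

The letter $q$ ranges over $2\pi\mathbb Z^N$, and $e_q(y)=e^{iq\cdot y}$. The space $\dot H^s_\#$ consists of the real periodic functions $v=\sum_{q\ne0}c_qe_q$ with finite squared norm $\sum|q|^{2s}|c_q|^2$. For these, $\nabla_y^sv=\sum M(q)c_qe_q$. Put
$$\mathbb H=V\times L^2(\Omega;\dot H^s_\#),\qquad X=L^2(\mathbb R^N\times Y;\mathbb R^N),$$
$$DU=\nabla^su_0+\nabla_y^su_1\in X\qquad\text{for }U=(u_0,u_1)\in\mathbb H.$$

Write $\varphi^\varepsilon(x)=\varphi(x,x/\varepsilon)$, and let $C_\#$ be the space of continuous periodic functions. A family $g_\varepsilon$ converges *weakly two-scale on $\Omega$* to $G$ if
$$\int_\Omega g_\varepsilon\cdot\varphi^\varepsilon\to\int_{\Omega\times Y}G\cdot\varphi\qquad\text{for all }\varphi\in L^2(\Omega;C_\#)^N.$$
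It converges *strongly two-scale on $\Omega$* if also $\|g_\varepsilon\|_{L^2(\Omega)}\to\|G\|_{L^2(\Omega\times Y)}$.

A family $(u_\varepsilon)$ *realizes* $U\in\mathbb H$ if it is bounded in $V$, $u_\varepsilon\to u_0$ in $L^2(\mathbb R^N)$, and $\nabla^su_\varepsilon\to DU$ strongly two-scale on $\Omega$. A *smooth profile* is an element of $C_c^\infty(\Omega;C^\infty_\#)$ with zero mean in $y$.

**Theorem A** (Douanla [5, Theorem A]).

(a) *Let $(u_\varepsilon)$ be bounded in $V$. Every null sequence has a subsequence along which, for a unique $U\in\mathbb H$, $u_\varepsilon\to u_0$ in $L^2(\mathbb R^N)$ and $\nabla^su_\varepsilon\to DU$ weakly two-scale on $\Omega$.*

(b) *Every $U\in\mathbb H$ is realized by a family in $V$.*

(c) *If $u_0\in V$ and $u_1$ is a smooth profile, then $u_\varepsilon=u_0+\varepsilon^su_1^\varepsilon$ realizes $(u_0,u_1)$, and for every $\varepsilon>0$,*
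$$\|\nabla^su_\varepsilon-\nabla^su_0-(\nabla_y^su_1)^\varepsilon\|\le C(u_1,s)\,\varepsilon^s.\tag{1}$$
*If $u_1\neq0$, then $\nabla^s(u_0+\varepsilon^\theta u_1^\varepsilon)$ tends to $\nabla^su_0$ in $L^2(\mathbb R^N)$ for $\theta>s$, and its $L^2(\Omega)$ norm tends to infinity for $\theta<s$.*

### 1.2 Previous work

Two-scale compactness for classical gradients is due to Nguetseng [8] and Allaire [1]; see Visintin [12] for realization. To my knowledge, the only proofs of Theorem A are those in [5].

Part (a) is proved there in two ways. One uses a periodic Helmholtz decomposition and a cancellation estimate for the fractional divergence. The other combines the classical theorem with the mapping properties of the Riesz potential [6]. Part (c) follows from a multiplier estimate. Part (b) is deduced from (c) by a diagonal construction with five simultaneous conditions.

Theorems B and C of [5] apply Theorem A to elliptic and parabolic homogenization, assuming $|\partial\Omega|=0$. Under the same assumption, the effective coefficient also follows from Buchinger et al. [2, Theorem 1.3], which extends work of Caponi, Carbotti and Maione [3]. Those two papers allow nonperiodic coefficients.

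### 1.3 What is new

The main contribution is the proof of Theorem A in Section 3.

- **Compactness** uses only that $\nabla^su$ is curl-free. It needs no cancellation estimate, Helmholtz decomposition or Riesz potential, and it does not invoke the classical theorem on gradients.
- **Realization** is an orthogonal projection. There is no diagonal construction, and the realizing family depends linearly on $U$ and satisfies $\|\nabla^su_\varepsilon\|\le\|DU\|$.

For (c) we keep Douanla's estimate, which is already short, and prove it in full.

Sections 4–6 prove Theorems B and C of [5] **for every bounded open set**. A translation by half a period replaces the far-field and boundary-layer estimates. One coercivity inequality then yields the homogenized equation, both energy limits and the correctors. The parabolic theorem reduces to the elliptic one, and its two-scale convergence improves from weak to strong.

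Several ideas are borrowed from the local theory. Unfolding is due to Cioranescu, Damlamian and Griso [4]; see also [11]. A Fourier approach to two-scale compactness appears in Wellander [13]. Our projection adapts the use of an auxiliary elliptic problem to recover classical gradients, as in Mielke and Timofte [7]. The coercivity step is that of Céa's lemma, and averaging in time is a classical device in parabolic homogenization. No result of [5] is assumed.

## 2. Two standard tools

**Lemma 1.** *The norm $\|u\|_V:=\|\nabla^su\|$ is equivalent on $V$ to the $H^s$ norm, and $V$ embeds compactly in $L^2(\mathbb R^N)$.*

*Proof.* For $u\in V$, the unitary Fourier transform satisfies $|\hat u|\le|\Omega|^{1/2}\|u\|$, and
$$\|u\|^2\le\int_{|\xi|<R}|\hat u|^2+R^{-2s}\|\nabla^su\|^2.$$
Taking $R$ small gives the equivalence. If $u_n\rightharpoonup0$ in $V$, then $\hat u_n\to0$ pointwise and boundedly. Taking $R$ large gives $\|u_n\|\to0$. ∎

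Define the unfolding operator by
$$\mathcal T_\varepsilon g(x,y)=g(\varepsilon\lfloor x/\varepsilon\rfloor+\varepsilon y),\qquad (x,y)\in\mathbb R^N\times Y.$$
It preserves products, and $\mathcal T_\varepsilon B^\varepsilon=B$ for periodic $B=B(y)$. Integration over each cell $\varepsilon(k+Y)$ shows that $\|\mathcal T_\varepsilon g\|=\|g\|$. For $G\in X$, put $G_q(x)=\int_YG(x,y)e_{-q}(y)\,dy$.

**Lemma 2.**

(i) *If $\varphi\in L^2(\mathbb R^N;C_\#)$, then $\mathcal T_\varepsilon\varphi^\varepsilon\to\varphi$ in $L^2$.*

(ii) *If $\mathcal T_\varepsilon g_\varepsilon\rightharpoonup G$ in $X$, then $g_\varepsilon\to G$ weakly two-scale on $\Omega$, and $g_\varepsilon e_{-q}^\varepsilon\rightharpoonup G_q$ in $L^2(\mathbb R^N)$ for each $q$.*

(iii) *If $\mathcal T_\varepsilon g_\varepsilon\to G$ in $X$, then $\mathcal T_\varepsilon(1_Eg_\varepsilon)\to1_EG$ for $E=\Omega$ and $E=\Omega^c$. In particular, $g_\varepsilon\to G$ strongly two-scale on $\Omega$.*

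*Proof.* (i) We have $\mathcal T_\varepsilon\varphi^\varepsilon(x,y)=\varphi(\varepsilon\lfloor x/\varepsilon\rfloor+\varepsilon y,y)$. Uniform continuity gives the claim for continuous $\varphi$ compactly supported in $x$. Such functions are dense, and $\|\varphi^\varepsilon\|\le\|\varphi\|_{L^2(\mathbb R^N;C_\#)}$.

(ii) By (i), $\int g_\varepsilon\cdot\varphi^\varepsilon=\iint\mathcal T_\varepsilon g_\varepsilon\cdot\mathcal T_\varepsilon\varphi^\varepsilon\to\iint G\cdot\varphi$. Take $\varphi$ vanishing outside $\Omega$, or $\varphi=\phi(x)e_{-q}(y)$ with $\phi\in L^2$.

(iii) We have
$$\|\mathcal T_\varepsilon(1_\Omega g_\varepsilon)-1_\Omega G\|\le\|\mathcal T_\varepsilon g_\varepsilon-G\|+\|(\mathcal T_\varepsilon1_\Omega-1_\Omega)G\|.$$
By (i), $\mathcal T_\varepsilon1_\Omega\to1_\Omega$ in measure, so the last term tends to zero by dominated convergence. For $\Omega^c$, subtract. ∎

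From now on we use the linear isometry
$$D_\varepsilon:=\mathcal T_\varepsilon\nabla^s:V\to X.$$

## 3. Proof of Theorem A

### Part (a)

Put $g_\varepsilon=\nabla^su_\varepsilon$. Along a subsequence, $u_\varepsilon\rightharpoonup u_0$ in $V$ and $\mathcal T_\varepsilon g_\varepsilon\rightharpoonup G$ in $X$. By Lemmas 1 and 2(ii), $u_\varepsilon\to u_0$ in $L^2$, $g_\varepsilon\to G$ weakly two-scale on $\Omega$, and $G_0=\nabla^su_0$.

Since $M(\xi)$ is parallel to $\xi$, we have $\partial_j(g_\varepsilon)_k=\partial_k(g_\varepsilon)_j$ in distributions. Test this with $\varepsilon\phi\,e_{-q}^\varepsilon$, where $\phi\in C_c^\infty(\mathbb R^N)$. As
$$\partial_j(\varepsilon\phi\,e_{-q}^\varepsilon)=(-iq_j\phi+\varepsilon\partial_j\phi)\,e_{-q}^\varepsilon,$$
Lemma 2(ii) gives $q_j(G_q)_k=q_k(G_q)_j$.

So for $q\ne0$ the vector $G_q(x)$ is parallel to $q$. That is, $G_q=M(q)a_q$ for a scalar function $a_q\in L^2(\mathbb R^N)$, and $a_{-q}=\overline{a_q}$ because $G$ is real. By Parseval's identity, $\sum|q|^{2s}\|a_q\|^2\le\|G\|^2$. Therefore
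$$u_1=1_\Omega\sum_{q\ne0}a_qe_q\in L^2(\Omega;\dot H^s_\#),\qquad G=D(u_0,u_1)\ \text{ on }\Omega\times Y.$$
The pair is unique because limits are unique and $\nabla_y^s$ is injective on $\dot H^s_\#$. ∎

For the other two parts, note the following criterion:
$$\text{if }(u_\varepsilon)\text{ is bounded in }V\text{ and }D_\varepsilon u_\varepsilon\to DU\text{ in }X,\text{ then }(u_\varepsilon)\text{ realizes }U.\tag{2}$$
Indeed, Lemma 2(iii) gives the strong two-scale convergence. Lemma 2(ii) with $q=0$ gives $u_\varepsilon\rightharpoonup u_0$ in $V$, and hence $u_\varepsilon\to u_0$ in $L^2$.

### Part (c)

We follow [5, Lemmas 4.5 and 4.6]. First,
$$|M(\xi)-M(\zeta)|\le3|\xi-\zeta|^s.$$
This is clear if $\xi$ or $\zeta$ vanishes. Otherwise put $r=|\xi|$, $\rho=|\zeta|$ and $t=|\xi/r-\zeta/\rho|^2\le4$. Then $|\xi-\zeta|^2=(r-\rho)^2+r\rho t$, and
$$|M(\xi)-M(\zeta)|^2=(r^s-\rho^s)^2+(r\rho)^st\le|r-\rho|^{2s}+4(r\rho t)^s\le5|\xi-\zeta|^{2s}.$$

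Multiplication by $e_q^\varepsilon$ shifts frequencies by $q/\varepsilon$, and $\varepsilon^sM(\xi+q/\varepsilon)=M(q+\varepsilon\xi)$. Thus, for $a\in H^s(\mathbb R^N)$,
$$\|\nabla^s(\varepsilon^sa\,e_q^\varepsilon)-M(q)\,a\,e_q^\varepsilon\|=\|(M(q+\varepsilon\xi)-M(q))\,\hat a\|\le3\varepsilon^s\|\nabla^sa\|.\tag{3}$$

For a smooth profile $u_1=\sum a_qe_q$, we have $u_1^\varepsilon\in C_c^\infty(\Omega)$, and $\|a_q\|_{H^1}$ decays faster than any power of $|q|$. Summing (3) gives (1) with $C=3\sum\|\nabla^sa_q\|$. Since $DU\in L^2(\mathbb R^N;C_\#)^N$, estimate (1) and Lemma 2(i) show that $(u_\varepsilon)$ is bounded in $V$ and that
$$D_\varepsilon(u_0+\varepsilon^su_1^\varepsilon)\to D(u_0,u_1).\tag{4}$$
By (2), the family realizes $U$.

Finally, take $u_0=0$ in (4). The norms of $\nabla^s(\varepsilon^su_1^\varepsilon)$ in $L^2(\mathbb R^N)$ and in $L^2(\Omega)$ both tend to $\|\nabla_y^su_1\|$, which is positive if $u_1\ne0$. Multiplying by $\varepsilon^{\theta-s}$ gives the assertions about $\theta$. ∎

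### Part (b)

Since $D_\varepsilon$ is an isometry, its range is closed. Define $R_\varepsilon U\in V$ by
$$D_\varepsilon R_\varepsilon U=\text{the orthogonal projection of }DU\text{ onto }D_\varepsilon V.$$
Then $\|R_\varepsilon U\|_V\le\|DU\|$. The projection is the nearest point, so for every smooth profile $v$, (4) gives
$$\limsup\|D_\varepsilon R_\varepsilon U-DU\|\le\lim\|D_\varepsilon(u_0+\varepsilon^sv^\varepsilon)-DU\|=\|\nabla_y^s(v-u_1)\|.$$
The right side can be made arbitrarily small: truncate the Fourier series of $u_1$, and approximate the remaining coefficients in $L^2(\Omega)$ by test functions. Hence
$$D_\varepsilon R_\varepsilon U\to DU\quad\text{in }X,\tag{5}$$
and $(R_\varepsilon U)$ realizes $U$ by (2). This completes the proof of Theorem A. ∎

## 4. The two-scale limit outside $\Omega$

The applications also require the limit on $\Omega^c$. The next lemma identifies it even when $\partial\Omega$ has positive measure.

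**Lemma 3.** *If $(u_\varepsilon)$ is bounded in $V$, then every null sequence has a subsequence along which $u_\varepsilon\rightharpoonup u_0$ in $V$ and $D_\varepsilon u_\varepsilon\rightharpoonup DU$ in $X$, for some $U=(u_0,u_1)\in\mathbb H$.*

*Proof.* In the notation of part (a), it remains to show that $G_q=0$ a.e. on $\Omega^c$ for each $q\neq0$. Put
$$h=\frac{\pi q}{|q|^2},\qquad\tau_\varepsilon v=v(\cdot+\varepsilon h),\qquad d_\varepsilon=\frac{u_\varepsilon-\tau_\varepsilon u_\varepsilon}{2\varepsilon^s}.$$
Since $|1-e^{it}|\le2|t|^s$, Plancherel's theorem gives $\|d_\varepsilon\|\le|h|^s\|g_\varepsilon\|\le C$. Also $d_\varepsilon$ vanishes outside $\Omega\cup(\Omega-\varepsilon h)$, so continuity of translations in $L^2$ gives
$$\|d_\varepsilon\|_{L^1(\Omega^c)}\le\|\tau_\varepsilon1_\Omega-1_\Omega\|\,\|d_\varepsilon\|\to0.\tag{6}$$

The choice of $h$ gives $\tau_\varepsilon e_{-q}^\varepsilon=-e_{-q}^\varepsilon$. Translation by $\varepsilon h$ does not change weak limits, so
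$$\varepsilon^se_{-q}^\varepsilon\nabla^sd_\varepsilon=\tfrac12\big(g_\varepsilon e_{-q}^\varepsilon+\tau_\varepsilon(g_\varepsilon e_{-q}^\varepsilon)\big)\rightharpoonup G_q.$$
Because $M$ is odd, $\int w\nabla^sv=-\int v\nabla^sw$ for $v,w\in H^s$. Together with (3), this gives, for $\phi\in C_c^\infty(\mathbb R^N)$,
$$\int G_q\phi=-\lim\int d_\varepsilon\nabla^s(\varepsilon^s\phi\,e_{-q}^\varepsilon)=\lim\int M(q)\,d_\varepsilon e_{-q}^\varepsilon\,\phi.$$
Thus $M(q)d_\varepsilon e_{-q}^\varepsilon\rightharpoonup G_q$ in $L^2(\mathbb R^N)$. By (6), this sequence tends to zero in $L^1(\Omega^c)$, so $G_q=0$ there. ∎

## 5. Elliptic homogenization

Let $A$ be a bounded measurable periodic matrix field, not necessarily symmetric, with $A\xi\cdot\xi\ge\alpha|\xi|^2$ for some $\alpha>0$. Let $\chi_j\in\dot H^1_\#$ be the classical cell correctors, given by the Lax–Milgram theorem. The matrix $Q$ with columns $\nabla_y\chi_j$ satisfies
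$$\int_YA(I+Q)\xi\cdot\nabla_y\psi\,dy=0\qquad(\xi\in\mathbb R^N,\ \psi\in\dot H^1_\#).\tag{7}$$
Set $B_{\rm eff}=A^{\rm hom}:=\int_YA(I+Q)$ on $\Omega$, and $B_{\rm eff}=\int_YA$ on $\Omega^c$. Define
$$\mathfrak a_\varepsilon(u,v)=\int_{\mathbb R^N}A^\varepsilon\nabla^su\cdot\nabla^sv,\qquad\mathfrak a_0(u,v)=\int_{\mathbb R^N}B_{\rm eff}\nabla^su\cdot\nabla^sv,$$
and $\mathfrak b(G,H)=\int_{\mathbb R^N\times Y}A(y)G\cdot H$. Unfolding gives $\mathfrak a_\varepsilon(u,v)=\mathfrak b(D_\varepsilon u,D_\varepsilon v)$.

As in [5], let $\mathcal J_s$ multiply the $q$-th Fourier coefficient by $|q|^{1-s}$. It maps $\dot H^1_\#$ onto $\dot H^s_\#$, and $\nabla_y^s\mathcal J_s=\nabla_y$ because $M(q)|q|^{1-s}=iq$. So the columns of $Q$ are $\nabla_y^s\chi_j^s$, where $\chi_j^s=\mathcal J_s\chi_j$. Define $L:V\to\mathbb H$ by
$$Lu=\Big(u,\ 1_\Omega\sum_j(\nabla^su)_j\,\chi_j^s\Big),\qquad\text{so that}\qquad DLu=(I+1_\Omega Q)\nabla^su.$$

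Let $W=(w_0,w_1)\in\mathbb H$. The field $\nabla_y^sw_1(x,\cdot)$ is a classical periodic gradient, and it vanishes for $x\notin\Omega$. Hence (7) gives
$$\int_YA\,DLu\cdot DW\,dy=B_{\rm eff}\nabla^su\cdot\nabla^sw_0\qquad\text{for a.e. }x\in\mathbb R^N.\tag{8}$$
In particular, $\mathfrak a_0(u,u)=\mathfrak b(DLu,DLu)\ge\alpha\|u\|_V^2$. Both problems below are therefore uniquely solvable.

**Theorem B.** *Let $\Omega$ be any bounded open set, and let $f_\varepsilon\to f$ in $V'$. Let $u_\varepsilon,u_0\in V$ solve $\mathfrak a_\varepsilon(u_\varepsilon,\cdot)=f_\varepsilon$ and $\mathfrak a_0(u_0,\cdot)=f$. Then*
$$D_\varepsilon u_\varepsilon\to G:=(I+1_\Omega Q)\nabla^su_0\quad\text{strongly in }X.\tag{9}$$
*Consequently:*

1. *$u_\varepsilon\to u_0$ weakly in $V$ and strongly in $L^2(\mathbb R^N)$.*
2. *For every bounded periodic matrix field $S$, $S^\varepsilon\nabla^su_\varepsilon\to SG$ strongly two-scale on $\Omega$. This includes $S=I$ and $S=((A+A^T)/2)^{1/2}$.*
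3. *For $E=\Omega$ and for $E=\Omega^c$,*
$$\int_EA^\varepsilon\nabla^su_\varepsilon\cdot\nabla^su_\varepsilon\to\int_EB_{\rm eff}\nabla^su_0\cdot\nabla^su_0.$$
4. *Write $Lu_0=(u_0,u_1)$ and $\mathcal C_\varepsilon=R_\varepsilon(0,u_1)\in V$. Then $u_\varepsilon-u_0-\mathcal C_\varepsilon\to0$ in $H^s(\mathbb R^N)$. Moreover, $\nabla^s\mathcal C_\varepsilon\to0$ and $\nabla^su_\varepsilon\to\nabla^su_0$ in $L^2(\Omega^c)$.*

*Proof.* Put $v_\varepsilon=R_\varepsilon Lu_0$, so that $D_\varepsilon v_\varepsilon\to G$ by (5). Along any null sequence, $w_\varepsilon=u_\varepsilon-v_\varepsilon$ is bounded in $V$, since $\alpha\|u_\varepsilon\|_V\le\|f_\varepsilon\|_{V'}$. Lemma 3 gives a subsequence with $w_\varepsilon\rightharpoonup w_0$ and $D_\varepsilon w_\varepsilon\rightharpoonup DW$, where $W=(w_0,w_1)\in\mathbb H$. Then
$$\alpha\|w_\varepsilon\|_V^2\le\mathfrak a_\varepsilon(w_\varepsilon,w_\varepsilon)=\langle f_\varepsilon,w_\varepsilon\rangle-\mathfrak b(D_\varepsilon v_\varepsilon,D_\varepsilon w_\varepsilon)\longrightarrow\langle f,w_0\rangle-\mathfrak b(G,DW).$$
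By (8), the limit equals $\langle f,w_0\rangle-\mathfrak a_0(u_0,w_0)=0$. The null sequence was arbitrary, so $w_\varepsilon\to0$ in $V$. This proves (9).

Item 1 follows as in (2). Item 2 follows from $\mathcal T_\varepsilon(S^\varepsilon\nabla^su_\varepsilon)=SD_\varepsilon u_\varepsilon$ and Lemma 2(iii).

The energy in item 3 equals $\mathfrak b(H_\varepsilon,H_\varepsilon)$, where $H_\varepsilon=\mathcal T_\varepsilon(1_E\nabla^su_\varepsilon)\to1_EG$. Identity (8) with $W=Lu_0$ evaluates the limit.

For item 4, combine (9), Lemma 2(i) and (5):
$$D_\varepsilon(u_\varepsilon-u_0-\mathcal C_\varepsilon)\to G-\nabla^su_0-\nabla_y^su_1=0.$$
Since $D_\varepsilon$ is an isometry, Lemma 1 gives convergence in $H^s$. By Lemma 2(iii), $\|\nabla^s\mathcal C_\varepsilon\|_{L^2(\Omega^c)}\to\|1_{\Omega^c}\nabla_y^su_1\|=0$. The last assertion follows from these two. ∎

**Remark (explicit correctors).** Item 4 uses only $D_\varepsilon\mathcal C_\varepsilon\to\nabla_y^su_1$, and a closed formula also achieves this. Write $u_1=\sum a_qe_q$. Let $\delta=\sqrt\varepsilon$, let $\eta_\delta$ be a standard mollifier of radius $\delta$, and set
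$$b_{q,\varepsilon}=\eta_\delta*\big(1_{\{\operatorname{dist}(\cdot,\Omega^c)>2\delta\}}a_q\big),\qquad\widetilde{\mathcal C}_\varepsilon=\varepsilon^s\sum_{0<|q|\le|\log\varepsilon|}b_{q,\varepsilon}\,e_q^\varepsilon\in C_c^\infty(\Omega).$$
Then $\|\nabla^sb_{q,\varepsilon}\|\le C\delta^{-s}\|a_q\|$. Poincaré's inequality on each cell gives $\|\mathcal T_\varepsilon b_{q,\varepsilon}-b_{q,\varepsilon}\|\le C\varepsilon\delta^{-1}\|a_q\|$. Applying (3) and summing over the same $q$, we obtain
$$\Big\|D_\varepsilon\widetilde{\mathcal C}_\varepsilon-\sum M(q)b_{q,\varepsilon}e_q\Big\|\le C\varepsilon^{s/2}|\log\varepsilon|^N\|\nabla_y^su_1\|\to0.$$
The sum tends to $\nabla_y^su_1$ by Parseval's identity and dominated convergence, since $b_{q,\varepsilon}\to a_q$ in $L^2$ and $\|b_{q,\varepsilon}\|\le\|a_q\|$.

## 6. Parabolic homogenization

Fix $T>0$ and let $\mathcal W=L^2(0,T;V)\cap H^1(0,T;V')$. We use the following standard facts for the triple $V\subset L^2(\Omega)\subset V'$.

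- The space $\mathcal W$ embeds continuously in $C([0,T];L^2(\Omega))$, and $\frac{d}{dt}\|u\|^2=2\langle\partial_tu,u\rangle$ for $u\in\mathcal W$ [9, Chapter III].
- The Cauchy problem for a bounded coercive form, with forcing in $L^2(0,T;V')$ and initial value in $L^2(\Omega)$, has a unique solution in $\mathcal W$. Its norm is bounded by the data, uniformly over forms with the same bounds [9, Chapter III].
- Since $V\subset L^2(\Omega)$ is compact, so is $\mathcal W\subset L^2((0,T)\times\Omega)$ [10, Corollary 4].

**Theorem C.** *Let $\Omega$ be any bounded open set. Let $f_\varepsilon\to f$ in $L^2(0,T;V')$ and $u_\varepsilon^{\rm in}\to u^{\rm in}$ in $L^2(\Omega)$. Let $u_\varepsilon,u_0\in\mathcal W$ solve*
$$\partial_tu_\varepsilon+\mathfrak a_\varepsilon(u_\varepsilon,\cdot)=f_\varepsilon,\quad u_\varepsilon(0)=u_\varepsilon^{\rm in},\qquad\quad\partial_tu_0+\mathfrak a_0(u_0,\cdot)=f,\quad u_0(0)=u^{\rm in}.$$
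*Then $u_\varepsilon\to u_0$ weakly in $\mathcal W$ and strongly in $L^2((0,T)\times\Omega)$, and $D_\varepsilon u_\varepsilon\to DLu_0$ strongly in $L^2(0,T;X)$. In particular, $\nabla^su_\varepsilon\to(I+Q)\nabla^su_0$ strongly two-scale on $(0,T)\times\Omega$, with test functions in $L^2((0,T)\times\Omega;C_\#)^N$.*

*Proof.* Every null sequence has a subsequence along which $u_\varepsilon\to u$ weakly in $\mathcal W$ and strongly in $L^2((0,T)\times\Omega)$. Then $u(0)=u^{\rm in}$ and $u_\varepsilon(T)\rightharpoonup u(T)$ in $L^2(\Omega)$.

For $\varrho\in C_c^\infty(0,T)$, the average $z_\varepsilon=\int_0^T\varrho u_\varepsilon\,dt$ converges weakly in $V$ to $z=\int_0^T\varrho u\,dt$. It solves
$$\mathfrak a_\varepsilon(z_\varepsilon,\cdot)=\int_0^T(\varrho f_\varepsilon+\varrho'u_\varepsilon)\,dt,$$
and the right side converges strongly in $V'$. Theorem B, applied along the subsequence, gives
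$$\mathfrak a_0(z,\cdot)=\int_0^T(\varrho f+\varrho'u)\,dt,\qquad\int_0^T\varrho\,D_\varepsilon u_\varepsilon\,dt\to\int_0^T\varrho\,DLu\,dt.$$
As $\varrho$ is arbitrary, the first relation shows that $u$ solves the limit problem. So $u=u_0$, and the whole family converges. The second relation and boundedness give $D_\varepsilon u_\varepsilon\rightharpoonup G:=DLu_0$ in $L^2(0,T;X)$.

The energy identities and weak lower semicontinuity of $\|u_\varepsilon(T)\|$ yield
$$\limsup\int_0^T\mathfrak a_\varepsilon(u_\varepsilon,u_\varepsilon)\le\tfrac12\|u^{\rm in}\|^2-\tfrac12\|u_0(T)\|^2+\int_0^T\langle f,u_0\rangle=\int_0^T\mathfrak a_0(u_0,u_0).$$
Now expand $\mathfrak b(D_\varepsilon u_\varepsilon-G,D_\varepsilon u_\varepsilon-G)$ and use the weak convergence and (8):
$$\alpha\int_0^T\|D_\varepsilon u_\varepsilon-G\|^2\le\int_0^T\mathfrak a_\varepsilon(u_\varepsilon,u_\varepsilon)-\int_0^T\mathfrak a_0(u_0,u_0)+o(1).$$
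Hence the convergence is strong. Finally, Lemma 2(i) holds with $t$ as an additional variable, by dominated convergence in $t$. Parts (ii) and (iii) follow as before and give the two-scale statement. ∎
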